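# The Calderón problem for the fractional wave equation: an elementary proof of uniqueness and optimal stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kow, Lin and Wang proved uniqueness, logarithmic stability and exponential instability for recovering $q$ in $\partial_t^2+(-\Delta)^s+q$ from exterior data. We give short, self-contained proofs of all three results in every dimension. Uniqueness follows by cancelling two factors that do not depend on $q$. Stability follows from explicit exterior controls, obtained by truncating a power series. Instability is exhibited by explicit pairs $q,-q$.

## 1. Results

Let $n\ge1$, $0<s<1$ and $T>0$. Let $\Omega\subset\mathbb R^n$ be nonempty, bounded and open. Let $W_1,W_2$ be nonempty open sets whose closures do not meet $\overline\Omega$. Write $E_T=E\times(0,T)$, $H^\beta=H^\beta(\mathbb R^n)$ and $L^2X=L^2(0,T;X)$. Let $\widetilde H^s(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s$, and let $H^{-s}(\Omega)$ be its dual.

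For real $q\in L^\infty(\Omega)$ put $L_q=\partial_t^2+(-\Delta)^s+q$. Given $f\in C_c^\infty((W_1)_T)$, let $u$ be the finite energy solution of
$$L_qu=0\ \text{ in }\Omega_T,\qquad u(t)-f(t)\in\widetilde H^s(\Omega),\qquad u(0)=\partial_tu(0)=0 .$$
The measured data are $\Lambda_qf=(-\Delta)^su|_{(W_2)_T}$. We complexify all function spaces.

As in [KLW], $\|\cdot\|_*$ is the operator norm $L^2H^{2s}_{\overline{W_1}}\to L^2H^{-2s}(W_2)$, and
$$\|q\|_{Z^{-\beta}}=\sup\Big\{\Big|\int_{\Omega_T}q\,\phi_1\overline{\phi_2}\Big| :\ \phi_j\in C_c^\infty(\Omega_T),\ \sum_{l=0}^2\|\partial_t^l\phi_j\|_{L^2H^\beta}\le1\Big\}.$$
We also write $\|\cdot\|_\sharp$ for the operator norm $L^2((W_1)_T)\to L^\infty(0,T;L^2(W_2))$. Thus $\|\cdot\|_*\le\sqrt T\|\cdot\|_\sharp$.

**Theorem 1 (uniqueness).** If $\Lambda_{q_1}=\Lambda_{q_2}$, then $q_1=q_2$.

**Theorem 2 (stability).** Let $\gamma>0$ and $\|q_j\|_{L^\infty}\le M$. If $\delta=\|\Lambda_{q_1}-\Lambda_{q_2}\|_*\in(0,1)$, then
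$$\|q_1-q_2\|_{Z^{-s-\gamma}}\le C\,|\log\delta|^{-\min(\gamma,s)},$$
where $C$ depends only on $n,s,\Omega,W_1,W_2,\gamma,T,M$.

**Theorem 3 (instability).** Let $0<\theta<1$. There are $C,c>0$ and real $V_N\in C_c^\infty(\Omega)$, $N=1,2,\dots$, with $\|V_N\|_{L^\infty}=1$ and $\|V_N\|_{C^\alpha}\le C_\alpha N^\alpha$ for every $\alpha>0$, such that
$$\|\Lambda_{\epsilon V_N}-\Lambda_{-\epsilon V_N}\|_\sharp\le Ce^{-cN^\theta}\qquad(0<\epsilon\le1).$$
If $n\ge2$, $\Omega=B_1$ and $W_1=W_2=B_3\setminus\overline{B_2}$, one can take $\theta=1$.

Theorems 1 and 2 contain Theorems 1.1 and 1.2 of [KLW], where the sets are Lipschitz and the stability exponent is unspecified.

Theorem 3 contains Theorems 1.3 and 1.4 of [KLW]. These concern $\Omega=B_1$ and $W_1=W_2=W$, where $W=B_3\setminus\overline{B_2}$ if $n\ge2$ and $W=(2,3)$ if $n=1$. For small $\epsilon$ they assert that there are $C^\alpha$ potentials, bounded by a given $R$, with $\|q_1-q_2\|_{L^\infty}\ge\epsilon$ and
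$$\sup_t\big\|\chi(t)\big[(\Lambda_{q_1}-\Lambda_{q_2})(\chi g)\big](t)\big\|_{L^2(W)}\le C\exp\big(-\epsilon^{-\frac{n}{(2n+1)\alpha}}\big)\|\chi\|_{W^{2,\infty}}^2\|g\|_{L^2(W)}$$
for $\chi\in C_c^\infty(0,T)$ and $g\in L^2(W)$. The left side is at most $\sqrt T\|\Lambda_{q_1}-\Lambda_{q_2}\|_\sharp\|\chi\|_\infty^2\|g\|_{L^2}$. So it suffices to take $\theta\ge1/2$, $\epsilon<\min(1,R)$, $N=\lceil\epsilon^{-1/\alpha}\rceil$ and $q_{1,2}=\pm\epsilon V_N$. These potentials are also bounded in $C^\alpha$ uniformly in $\epsilon$.

### Previous proofs and what is new

*Uniqueness.* The proof in [KLW] follows Ghosh, Salo and Uhlmann [GSU]. It combines an integral identity with a Runge theorem for waves, proved through an adjoint problem and unique continuation for $(-\Delta)^s$. Later work on nonlocal waves, such as [LTZ, Z], also proceeds by Runge approximation.

The unique continuation property goes back to Riesz [R]. The simplest proofs I know differentiate the kernel and use density of polynomials: see Ilmavirta and Mönkkönen [IM] for Riesz potentials, and Berger and Schilling [BS]. We use their idea, with a full proof. The rest of the uniqueness argument is replaced by a cancellation in formula (3) below. Viewing exterior data as an interior source, as (3) does, is standard; see [HL] for the elliptic equation.

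*Stability.* This is the main simplification. The only proof I know is that of [KLW]. It rests on the propagation of smallness theorem of Rüland and Salo [RS2, Theorem 5.1], and hence on the Caffarelli–Silvestre extension, Carleman estimates and three-ball inequalities. A singular value decomposition then produces the controls. García-Ferrero and Rüland [GR] avoid the extension for the one-dimensional fractional Laplacian, using moments and quantitative analytic continuation. They leave the $n$-dimensional fractional Laplacian to future work.

Here all of this is replaced by the factorial bound in Lemma 4 and the explicit construction in Lemma 5.

*Instability.* The proof in [KLW] adapts Mandache's entropy argument [M] and its fractional version [RS1]. It uses special bases, nets, and a pigeonhole argument applied for fixed $t$ and $\chi$. Our pairs are explicit, serve for all $t$ and $\chi$ at once, and give a better exponent. The example on the ball is a real-valued variant of Mandache's complex example with angular dependence $e^{iN\varphi}$.

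Only textbook results are used below.

## 2. Factorization of the data

Let $A$ be the self-adjoint operator in $L^2(\Omega)$ given by the form $\|(-\Delta)^{s/2}v\|_{L^2(\mathbb R^n)}^2$ on $\widetilde H^s(\Omega)$. It has compact resolvent. Expanding in eigenfunctions of $A+q$ shows that the solution of $L_qv=F\in L^2(\Omega_T)$ with zero initial and exterior data is
$$G_qF(t)=\int_0^tS_q(t-\tau)F(\tau)\,d\tau,\qquad S_q(t)=\frac{\sin(t\sqrt{A+q})}{\sqrt{A+q}} .$$
The adjoint $G_q^*$ solves the same problem with zero data at $t=T$. In particular,
$$G_qL_q\phi=G_q^*L_q\phi=\phi\qquad\text{for }\phi\in C_c^\infty(\Omega_T).\tag{1}$$

Suppose $\|q\|_{L^\infty}\le M$. For $\lambda\ge-M$ and $0\le t\le T$ we have $|\sin(t\sqrt\lambda)/\sqrt\lambda|\le C(\lambda+M+1)^{-1/2}$. Hence $S_q(t)$ is bounded from $L^2(\Omega)$ to $\widetilde H^s(\Omega)$ and, by duality, from $H^{-s}(\Omega)$ to $L^2(\Omega)$. Therefore
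$$\|G_qF\|_{L^2(\Omega_T)}+\|G_q^*F\|_{L^2(\Omega_T)}\le C_{M,T}\|F\|_{L^2H^{-s}(\Omega)}.\tag{2}$$

Off the support of $g$, the singular integral formula reads $(-\Delta)^sg=-k*g$, where
$$k(x)=c_{n,s}|x|^{-a},\qquad a=n+2s,\qquad c_{n,s}>0.$$
Define the bounded operator $K_j:L^2(W_j)\to L^2(\Omega)$ by $K_jf=(k*f)|_\Omega$. Its adjoint is $K_j^*v=(k*v)|_{W_j}$. We let both act on time-dependent functions at each fixed time.

Then $u=f+G_qK_1f$, so $\Lambda_qf=(-\Delta)^sf-K_2^*G_qK_1f$. Consequently
$$\Lambda_{q_1}-\Lambda_{q_2}=K_2^*(G_{q_2}-G_{q_1})K_1=K_2^*G_{q_2}(q_1-q_2)G_{q_1}K_1.\tag{3}$$
The second equality holds because $v=G_{q_1}F$ solves $L_{q_2}v=F-(q_1-q_2)v$.

## 3. Uniqueness

Write $D=-i\nabla$.

**Lemma 4.** Let $\omega\in\mathbb R^n$ with $|\omega|\le1$, and let $p,l\ge0$ be integers. There is a polynomial $Q_{p,l}$, depending polynomially on $\omega$, such that for $x\ne0$ and $\zeta\in\mathbb R^n$,
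$$k_{p,l}(x):=k(x)\Big(\frac{\omega\cdot x}{|x|^2}\Big)^p|x|^{-2l}=Q_{p,l}(D)k(x),\qquad |Q_{p,l}(\zeta)|\le\frac{|\zeta|^{p+2l}}{(p+2l)!}.$$

*Proof.* Direct differentiation gives
$$k_{0,l+1}=\frac{\Delta k_{0,l}}{(a+2l)(2s+2l+2)},\qquad k_{p+1,l}=\frac{p|\omega|^2k_{p-1,l+1}-\omega\cdot\nabla k_{p,l}}{a+2p+2l},$$
where the term with $k_{p-1,l+1}$ is absent if $p=0$. These formulas define $Q_{p,l}$ recursively from $Q_{0,0}=1$.

The first denominator exceeds $(2l+1)(2l+2)$, which proves the bound for $p=0$. Now induct on $p$. With $d=p+1+2l$,
$$|Q_{p+1,l}(\zeta)|\le\frac{p+d}{a+2p+2l}\,\frac{|\zeta|^d}{d!}\le\frac{|\zeta|^d}{d!},$$
since $a>1$. ∎

**Proof of Theorem 1.** We first show that $K_j^*$ is injective. Translate so that $0\in W_j$, and suppose that $v\in L^2(\Omega)$ satisfies $k*v=0$ on $W_j$. Differentiating at $0$ shows that $v$ is orthogonal to all derivatives of $k$, and hence to every $k_{p,0}$.

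Powers of linear forms span all polynomials, so $kv$ is orthogonal to every polynomial in $x/|x|^2$. These functions are dense in $C(\overline\Omega)$ by the Stone–Weierstrass theorem. Hence $v=0$.

Thus $K_2^*$ is injective and $K_1$ has dense range, also on the space-time $L^2$ spaces. Cancelling them in (3) gives $G_{q_1}=G_{q_2}$. By (1), $G_{q_2}L_{q_1}\phi=\phi$ for every $\phi\in C_c^\infty(\Omega_T)$. This says that $L_{q_2}\phi=L_{q_1}\phi$, so $q_1=q_2$. ∎

## 4. Stability

Put $e_\xi(x)=e^{ix\cdot\xi}$, and let $W$ be $W_1$ or $W_2$.

**Lemma 5 (plane waves from outside).** For $N\ge1$ and $|\xi|\le N$ there are functions $f_\xi(y)$, smooth in $(\xi,y)$ and supported in a fixed compact subset of $W$, such that
$$\sup_\Omega|k*f_\xi-e_\xi|\le e^{-N},\qquad\|f_\xi\|_{H^2}\le e^{CN}.$$
Here $C$ depends only on $n,s,\Omega,W$.

*Proof.* Since $k$ is homogeneous, we may translate and dilate so that $B_2\subset W$. Choose $R_0>1$ such that $1\le|x-y|\le R_0$ whenever $x\in\Omega$ and $|y|\le1$.

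*Step 1: truncate a power series.* On the annulus $1\le|x|\le R_0$ put
$$\omega=\xi/N,\qquad z=\frac{\omega\cdot x}{|x|^2}\in[-1,1],\qquad w=1-|x|^{-2}\in[0,1-R_0^{-2}].$$
Then $e_\xi(x)=k(x)H(z,w)$, where
$$H(z,w)=c_{n,s}^{-1}(1-w)^{-a/2}\exp\frac{iNz}{1-w}=\sum_{p,l\ge0}H_{p,l}z^pw^l .$$

Fix $\rho>1$ with $b:=\rho(1-R_0^{-2})<1$. On the complex bidisc $|z|\le\rho$, $|w|\le b$ we have $|H|\le e^{CN}$. Cauchy's estimates give $|H_{p,l}|\le e^{CN}\rho^{-p}b^{-l}$. On the annulus, therefore, $|H_{p,l}z^pw^l|\le e^{CN}\rho^{-p-l}$.

Take $m=\lceil C_1N\rceil$ with $C_1\ge1$ large enough that discarding the terms with $p+l>m$ changes $kH$ by at most $e^{-N}$. In the remaining terms, expand $w^l=(1-|x|^{-2})^l$ by the binomial theorem. The truncation of $kH$ becomes $\sum_{p+l\le m}c_{p,l}k_{p,l}$, with coefficients independent of $\xi$ and
$$\sum|c_{p,l}|\le e^{CN}(m+1)^2(2/b)^m\le e^{C'N}.$$

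Let $Q=\sum c_{p,l}Q_{p,l}$. Lemma 4 and the inequality $m^d/d!\le e^m$ give
$$|Q(D)k-e_\xi|\le e^{-N}\ \text{ on the annulus},\qquad|Q(\zeta)|\le e^{CN}(1+|\zeta|/m)^{2m}.\tag{4}$$

*Step 2: mollify.* Fix $0\le\eta\in C_c^\infty(B_1)$ with $\int\eta=1$. Let $\eta_m$ be the $m$-fold convolution of $m^n\eta(m\,\cdot)$, as in Ehrenpreis's construction of cutoffs. It is a probability density supported in $B_1$. Set
$$\mu=e_\xi\eta_m,\qquad f_\xi=Q(D)\mu .$$
Since $e_\xi*\mu=e_\xi$, on $\Omega$ we have
$$k*f_\xi-e_\xi=(Q(D)k-e_\xi)*\mu.$$
The first estimate follows from (4) and $\|\mu\|_{L^1}=1$.

For the second, $\hat\eta$ is a Schwartz function and $|\xi|\le m$, so
$$|\hat\mu(\zeta)|=|\hat\eta((\zeta-\xi)/m)|^m\le C^m(1+|\zeta|/m)^{-(n+4)m}.$$
With (4), this gives $|\hat f_\xi(\zeta)|\le e^{CN}(1+|\zeta|/m)^{-n-2}$. Plancherel's theorem finishes the proof. ∎

**Proof of Theorem 2.** The norm $\|\cdot\|_{Z^{-s-\gamma}}$ decreases as $\gamma$ increases, so assume $\gamma\le s$. Let $\phi_1,\phi_2$ be as in its definition. Put $F_j=L_{q_j}\phi_j$ on all of $\mathbb R^n\times(0,T)$, extending $q_j$ by zero. Then
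$$F_j\in C_c^\infty((0,T);L^2(\mathbb R^n)),\qquad\|F_j\|_{L^2H^{\gamma-s}}\le M+2.$$

For $N\ge1$, take $f^{j}_\xi$ from Lemma 5 with $W=W_j$. Using the Fourier transform in $x$, define
$$f_j(t)=(2\pi)^{-n}\int_{|\xi|\le N}\hat F_j(\xi,t)\,f^{j}_\xi\,d\xi .$$
Then $f_j\in C_c^\infty((W_j)_T)$. By Cauchy–Schwarz,
$$\int_{|\xi|\le N}|\hat F_j(\xi,t)|\,d\xi\le CN^{n/2+1}\|F_j(t)\|_{H^{\gamma-s}}.$$
The part of $F_j(t)$ with frequencies $|\xi|>N$ has $H^{-s}$ norm at most $N^{-\gamma}\|F_j(t)\|_{H^{\gamma-s}}$. Lemma 5 therefore gives
$$\|f_j\|_{L^2H^{2s}}\le e^{CN},\qquad\|K_jf_j-F_j\|_{L^2H^{-s}(\Omega)}\le C(N^{n/2+1}e^{-N}+N^{-\gamma})\le C'N^{-\gamma}.$$

Let $v_1=G_{q_1}K_1f_1$ and $v_2=G_{q_2}^*K_2f_2$. By (1) and (2), $\|v_j-\phi_j\|_{L^2(\Omega_T)}\le CN^{-\gamma}$. By (3),
$$\Big|\int_{\Omega_T}(q_1-q_2)v_1\overline{v_2}\Big|=\big|\big((\Lambda_{q_1}-\Lambda_{q_2})f_1,f_2\big)\big|\le\delta e^{C_0N}.$$
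Replace $v_j$ by $\phi_j$, using $|q_1-q_2|\le2M$, and take the supremum over $\phi_1,\phi_2$. We obtain
$$\|q_1-q_2\|_{Z^{-s-\gamma}}\le\delta e^{C_0N}+CN^{-\gamma}.$$
If $|\log\delta|\ge2C_0$, choose $N=|\log\delta|/(2C_0)$. The right side becomes $\sqrt\delta+C|\log\delta|^{-\gamma}\le C'|\log\delta|^{-\gamma}$. Otherwise the trivial bound $\|q_1-q_2\|_{Z^{-s-\gamma}}\le2M$ suffices. ∎

## 5. Instability

This section uses only Section 2. Let $q=\epsilon V_N$ and $X=S_q(t)-S_{-q}(t)$. By (3), Theorem 3 follows from the $L^2$ operator bound
$$\|K_2^*XK_1\|\le Ce^{-cN^\theta}\qquad(0\le t\le T).\tag{5}$$

### 5.1. The ball, with $n\ge2$ and $\theta=1$

Here $K_1=K_2=K$. Let $\varphi$ be the polar angle in the $(x_1,x_2)$-plane. Choose $0\le\psi\in C_c^\infty(B_1\setminus\{x_1=x_2=0\})$, independent of $\varphi$ and with maximum $1$. Set $V_N=\psi\cos N\varphi$.

The rotation $U$ by the angle $\pi/N$ commutes with $A$ and exchanges $q$ and $-q$. Hence $U^*XU=-X$. If $g,h$ have angular dependence $e^{ip\varphi}$ and $e^{il\varphi}$, then
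$$(Xg,h)=-e^{i\pi(p-l)/N}(Xg,h).$$
So $(Xg,h)=0$ when $|p-l|<N$. It follows that $\Pi X\Pi=0$, where $\Pi$ is the orthogonal projection in $L^2(B_1)$ onto polynomials of degree less than $N/2$.

For $|x|\le1$ and $2\le|y|\le3$, factor
$$|zx-y|^2=|y|^2(1-\lambda z)(1-\bar\lambda z)\qquad(z\in\mathbb R),$$
where $|\lambda|=|x|/|y|\le1/2$. Thus $z\mapsto k(zx-y)$ extends holomorphically to $|z|\le3/2$, with a uniform bound. Its $d$-th Taylor coefficient is a polynomial of degree $d$ in $x$, of size at most $C(2/3)^d$. Evaluating the series at $z=1$ gives $\|(1-\Pi)K\|\le C(2/3)^{N/2}$. Therefore
$$\|K^*XK\|\le2\|K\|\,\|X\|\,\|(1-\Pi)K\|\le C(2/3)^{N/2}.\qquad∎$$

### 5.2. Arbitrary sets and dimensions, including $n=1$

We may assume $s<\theta<1$. Translate so that $0\in\Omega$. Fix $\psi\in C_c^\infty(\Omega)$ with
$$0\le\psi\le1=\psi(0),\qquad|\hat\psi(h)|\le Ce^{-|h|^\theta}.$$
A Gevrey bump function of any order in $(1,1/\theta)$ has this decay. Set $V_N=\psi^2\cos Nx_1$ and $\psi_\xi=\psi e_\xi$.

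Only odd powers of $q$ contribute to $X$, and an odd number of frequency shifts by $\pm N$ cannot cancel. The next lemma shows that the evolution between shifts nearly preserves frequency.

**Lemma 6.** For $0\le t\le T$ and $\xi,\zeta\in\mathbb R^n$,
$$\|K_j^*S_0(t)\psi_\xi\|_{L^2(W_j)}\le Ce^{-c|\xi|^\theta},\qquad|(S_0(t)\psi_\xi,\psi_\zeta)|\le Ce^{-c|\xi-\zeta|^\theta}.$$

*Proof.* Since $S_0(t)$ is self-adjoint and has norm at most $T$, we may assume that $|\zeta|\le|\xi|$ and that $|\xi|$ is large. Put
$$m_t(h)=\frac{\sin(t|\xi+h|^s)}{|\xi+h|^s}.$$
Let $P_t$ be its Taylor polynomial at $h=0$ of degree less than $J=\lfloor c_0|\xi|^\theta\rfloor$, with $c_0>0$ chosen below. Define
$$\tilde v=e_\xi\,m_t(D)\psi,\qquad v=e_\xi\,P_t(D)\psi,\qquad r=L_0v\ \text{ on }\mathbb R^n.$$
Then $L_0\tilde v=0$ on $\mathbb R^n$, so $r=L_0(v-\tilde v)$. Also $v(t)\in C_c^\infty(\Omega)$, $v(0)=0$ and $\partial_tv(0)=\psi_\xi$.

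For a real unit vector $\omega$ and complex $|z|\le|\xi|/3$, the number $(\xi+z\omega)\cdot(\xi+z\omega)$ has positive real part. Hence $m_t(z\omega)$ and $\partial_t^2m_t(z\omega)$ are holomorphic on this disc and bounded by $e^{C|\xi|^s}$. Their Taylor terms of degree $d$ are therefore at most $e^{C|\xi|^s}(3|h|/|\xi|)^d$. For all real $h$ it follows that
$$|m_t-P_t|+|\partial_t^2(m_t-P_t)|\le e^{C|\xi|^s}(1+|h|)\,(6|h|/|\xi|)^J.$$
Indeed, for $|h|\le|\xi|/6$ we sum the tail of the series. For larger $h$ we bound the polynomials termwise and use $|m_t|+|\partial_t^2m_t|\le T+|\xi+h|^s$.

For $c_0$ small enough,
$$(6|h|/|\xi|)^Je^{-|h|^\theta/2}\le\big(6(2J/\theta)^{1/\theta}/|\xi|\big)^J\le e^{-J}.$$
Since $\theta>s$, Plancherel's theorem now gives
$$\|v(t)-\tilde v(t)\|_{L^2(\mathbb R^n)}+\|r(t)\|_{L^2(\mathbb R^n)}\le e^{C|\xi|^s-J}\le Ce^{-c|\xi|^\theta}.$$

By Duhamel's formula, $v=S_0(t)\psi_\xi+G_0(r|_\Omega)$. So $S_0(t)\psi_\xi$, $v$ and $\tilde v$ agree up to $O(e^{-c|\xi|^\theta})$ in $L^2$. On $W_j$ we have $K_j^*v=-r$, which proves the first bound. The second follows from $|\xi-\zeta|\le2|\xi|$ and
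$$|(\tilde v,\psi_\zeta)|\le T\int|\hat\psi(h)\,\hat\psi(h+\xi-\zeta)|\,dh\le Ce^{-|\xi-\zeta|^\theta/2}.\qquad∎$$

**Proof of (5).** Iterating Duhamel's formula for $S_{\pm q}$ gives
$$X=-2\sum_{p\text{ odd}}\ \int_{t_0+\dots+t_p=t}S_0(t_p)\,q\cdots q\,S_0(t_0),$$
where all $t_l\ge0$ and the simplex has measure $t^p/p!$. Put $\nu=(N,0,\dots,0)$. Fourier inversion of $\psi g$ gives
$$qg=\frac{\epsilon}{2(2\pi)^n}\sum_{\sigma=\pm1}\int(g,\psi_\xi)\,\psi_{\xi+\sigma\nu}\,d\xi .$$
Insert this for each of the $p$ factors $q$. By Lemma 6 the resulting integrals converge absolutely, and
$$\|K_2^*S_0(t_p)q\cdots qS_0(t_0)K_1\|\le C^{p+1}\max_{\sigma_1,\dots,\sigma_p=\pm1}\int\exp\Big(-c\sum_{l=0}^p|h_l|^\theta\Big)d\xi_1\cdots d\xi_p .$$
Here $h_0=\xi_1$ and $h_l=\xi_{l+1}-\xi_l-\sigma_l\nu$ for $1\le l\le p$, with $\xi_{p+1}=0$.

Since $p$ is odd, the vector $\sum h_l=-(\sigma_1+\dots+\sigma_p)\nu$ has length at least $N$. Hence $\sum|h_l|^\theta\ge N^\theta$. Use this on half of the exponent, and integrate the other half in the variables $h_0,\dots,h_{p-1}$. The right side is then at most $C_1^{p+1}e^{-cN^\theta/2}$. Summing against $T^p/p!$ proves (5), and with it Theorem 3. ∎

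**Remark (optimality in the norms of Theorem 2).** Take $q_{1,2}=\pm\epsilon V_N$ from Section 5.2, with $\epsilon=\min(1,M)$. Test with $\chi(t)\psi\cos Nx_1$ and $\chi(t)\psi$, for a fixed real nonzero $\chi\in C_c^\infty(0,T)$. For large $N$ this gives $\|q_1-q_2\|_{Z^{-s-\gamma}}\ge cN^{-s-\gamma}$, while $\delta\le Ce^{-cN^\theta}$. Since $\theta<1$ is arbitrary, Theorem 2 cannot hold with an exponent larger than $s+\gamma$. We do not determine the best exponent between $\min(\gamma,s)$ and $s+\gamma$.
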